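\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tU}{\widetilde U}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact asymptotics in the multivariate boundary crossing problem: convex targets, all directions\\ and sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a multivariate random walk with i.i.d.\ jumps, we find the exact asymptotics of the probability of ever hitting a remote convex set whose most probable point lies in the Cram\'er range. The result is uniform in the set and needs neither a smooth boundary nor a non-lattice condition. For the positive orthant it gives one explicit formula valid for all directions of translation, including the transitions between faces. This extends a theorem of Y.~Pan and K.~Borovkov (2019), in which the most probable point is the vertex. For orthants we also reach the boundary of the Cram\'er range, under moment conditions that we show to be sharp. In dimension two we obtain necessary and sufficient conditions for the vertex asymptotics.
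\end{abstract}

\section{Introduction}

Suppose that $d$ insurance companies start with reserves $x_1,\dots,x_d$, collect premiums at constant rates and pay claims at the epochs of a common renewal process. Let $\xi(j)\in\R^d$ be the vector of payments at the $j$-th epoch less the premiums collected since the previous one. When these vectors are i.i.d., $S(n):=\xi(1)+\dots+\xi(n)$ is a random walk (RW), and the probability of simultaneous ruin of all the companies is
\[
\PP(\eta(x+Q)<\infty),\qquad Q:=[0,\infty)^d,\quad \eta(B):=\inf\{n\ge0:S(n)\in B\}.
\]
Avram, Palmowski and Pistorius~\cite{APP} studied two companies sharing compound Poisson claims in fixed proportions. For $x=sg$ with $s\to\infty$ they found two regimes, $Ae^{-sD}$ and $As^{-1/2}e^{-sD}$, depending on the direction~$g$.

For general RWs, logarithmic asymptotics of hitting probabilities were obtained in~\cite{Col}. The exact asymptotics depend on the shape of the target near its global most probable point (GMPP). A.~Borovkov and Mogulskii~\cite{BM} dealt with boundaries that are smooth there. Pan and K.~Borovkov~\cite{PB} proved that
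\begin{equation}\label{PB}
\PP(\eta(sg+Q)<\infty)=As^{-(d-1)/2}e^{-sD}(1+o(1))
\end{equation}
when the GMPP is the vertex. They assumed that the jumps are non-lattice, and that the relevant exponential tilt has positive components and lies in the interior of the domain of the moment generating function. In Remarks~2, 5 and~6 of~\cite{PB} they suggested, without proofs, extensions to edges and to other targets. Relation~\eqref{PB} was carried over to L\'evy processes in~\cite{BP}. For Brownian motion and a fixed direction, all positions of the GMPP were treated in~\cite{DHJR}. We know of no exact asymptotics for general RWs outside the smooth and vertex cases.

The present paper removes these restrictions. Theorem~\ref{T1} gives the exact asymptotics uniformly over convex targets, for lattice, non-lattice and mixed jumps alike. The power factor turns out to be the normalized volume of a cap of the target. Theorem~\ref{T2} makes the answer explicit for orthants. If the moment generating function has an open domain, it covers every way in which $x$ can tend to infinity in~$Q$. Theorem~\ref{T3} allows the tilt to lie on the boundary of the domain. For $d\le3$ it shows that~\eqref{PB} needs only a finite mean of the tilted jump and a finite variance \emph{across} the direction of that mean. For $d\ge4$ a tail condition has to be added, and we find the best possible one. Theorem~\ref{T4} shows that for $d=2$ these conditions are necessary.

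The proofs in~\cite{BM,PB} follow the RW until it first enters an auxiliary half-space. We decompose at the \emph{last} visit to the target instead. This classical device (see~\cite{Sp}) represents the hitting probability as the integral of an escape probability against the renewal measure. Whatever the shape of a convex target, the escape probability is close to a linear combination of indicators of convex sets. So it remains to evaluate the renewal measure of the tilted RW on small convex sets.

Renewal theorems of this kind go back to~\cite{NS,Stam}, and multivariate renewal theory was recently applied to joint extremes of stochastic recursions in~\cite{DM}. Stam's theorem assumes a moment of order $\max\{2,(d-1)/2\}$. We prove the versions that we need, one uniform in the tilt and one with no variance along the drift. As in~\cite{Ber,CD}, the obstacle under weak moment assumptions comes from short paths with big jumps. Our geometric set-up uses Ney's dominating points~\cite{Ney}; for sums of a fixed number of terms, shape-dependent power factors were studied in~\cite{Ney,Il}.

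Section~\ref{S2} contains the notation and the results, Section~\ref{S3} the proofs, and Section~\ref{S4} some examples.

\section{Preliminaries and the Main Results}\label{S2}

Let $\xi$ be a generic jump and $F$ its distribution on $\R^d$, $d\ge1$. Inequalities between vectors are componentwise, and $y_I:=(y_i)_{i\in I}$. We write $O_r$ for the closed ball of radius $r$ centred at~$0$, $\varphi_\Sigma$ for the centred normal density with covariance~$\Sigma$, and
\[
a:=(d-1)/2 .
\]
The following condition is assumed throughout.

\smallskip
[\textbf{C}$_1$] \emph{$F$ is not concentrated on a proper linear subspace of $\R^d$.}
\smallskip

Let $\Gamma$ be the closed group generated by the support of $F$. It is a linear image of $\R^p\times\Z^{d-p}$ for some~$p$. Let $h$ be its Haar measure, normalized by $h(O_r)/\vol(O_r)\to1$ as $r\to\infty$, and put $\rho_\Gamma:=\sup_y{\rm dist}(y,\Gamma)$. In the non-lattice case $\Gamma=\R^d$, $h=\vol$ and $\rho_\Gamma=0$.

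Set $\psi(\theta):=\EE e^{\ip\theta\xi}$ and $\Theta:=\{\psi<\infty\}$. We call $\lambda\ne0$ a \emph{root} if $\psi(\lambda)=1$ and $\EE\|\xi\|e^{\ip\lambda\xi}<\infty$. For a root, let $F_\lambda(dy):=e^{\ip\lambda y}F(dy)$, let $\PP_\lambda,\EE_\lambda$ refer to the RW with jump law $F_\lambda$, and put $m=m(\lambda):=\EE_\lambda\xi$. By strict convexity, $\psi(\lambda/2)<1$ and $\ip\lambda m>0$. We split every $y\in\R^d$ as
\[
y=v(y)m+y^\perp,\qquad v(y):=\ip\lambda y/\ip\lambda m,\qquad y^\perp\in\lambda^\perp .
\]
Suppose that $\EE_\lambda\|\xi^\perp\|^2<\infty$. Let $n_t$ be the centred normal density on the hyperplane $\lambda^\perp$ with covariance $t\,{\rm Cov}_\lambda\,\xi^\perp$, which is non-degenerate by [\textbf{C}$_1$], and put
\[
\gamma_t(y):=\frac{\|\lambda\|}{\ip\lambda m}\,n_t(y^\perp)=t^{-a}\gamma_1(y/\sqrt t).
\]
If $\Sigma:=\EE_\lambda\xi\xi^T$ is finite, then $\gamma_t(y)=\int_\R\varphi_{t\Sigma}(y-um)\,du$.

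For a root $\lambda$ and $t>0$, we say that $(\lambda,t)$ \emph{supports} a set $B$ if
\[
b:=tm\in{\rm cl}\,B\quad\text{and}\quad\ip\lambda{y-b}\ge0\ \text{ for all }y\in B .
\]
In terms of the second rate function $D(y):=\sup\{\ip\theta y:\psi(\theta)\le1\}$, we then have $D(y)\ge\ip\lambda b=D(b)$ on $B$. So $b$ is the GMPP and $t$ the most probable time. For convex $B$ with GMPP in the Cram\'er range, the above is just the first-order condition for minimizing $D$ over $B$. Introduce the cylinders and the escape probability
\[
K_R:=\{y:|v(y)-t|\le R,\ \|y^\perp\|\le R\sqrt t\},\qquad q_B(y):=\PP(y+S(n)\notin B\text{ for all }n\ge1).
\]
Fix $R_0\ge1$ and $\rho>\rho_\Gamma$. Our condition on the target is as follows.

\smallskip
[\textbf{C}$_2$] \emph{$B$ is a convex Borel set supported by $(\lambda,t)$, and $B\cap K_{R_0}$ contains a ball of radius~$\rho$.}
\smallskip

The last part only excludes very thin targets. With a suitable $R_0$ and for large $t$, it holds for all orthants, and for the dilations $sG$ of any convex $G$ with non-empty interior.

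\begin{theorem}\label{T1}
Let $\cL\subset{\rm int}\,\Theta$ be a compact set of roots. As $t\to\infty$, uniformly in $\lambda\in\cL$ and in sets $B$ satisfying {\rm[\textbf{C}$_2$]},
\begin{equation}\label{main}
\PP(\eta(B)<\infty)=(1+o(1))\int_Be^{-\ip\lambda y}\gamma_t(y)q_B(y)\,h(dy)\asymp\frac{\vol(B\cap K_1)}{t^{(d-1)/2}}\,e^{-\ip\lambda b}.
\end{equation}
\end{theorem}

For orthants, $q_B$ can be replaced with a constant. Let $E_1,\dots,E_d$ be standard exponential random variables, independent of each other and of the RW. For a root $\lambda\in Q$ put $E/\lambda:=(E_i/\lambda_i)_{i\le d}$, with $E_i/0:=+\infty$, and
\[
\kappa(\lambda):=\PP\big(\text{there is no $n\ge1$ with }S(n)+E/\lambda\ge0\big).
\]
We say that $\Gamma$ is a \emph{product} if $\Gamma=\Gamma_1\times\dots\times\Gamma_d$ with $\Gamma_i\subset\R$. Examples are $\R^d$ and $\Z^d$.

\begin{theorem}\label{T2}
{\rm(a)} If $B=x+Q$ in Theorem~\ref{T1} and $\Gamma$ is a product, then, with the same uniformity,
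\begin{equation}\label{orth}
\PP(\eta(x+Q)<\infty)=(1+o(1))\,\kappa(\lambda)\int_{x+Q}e^{-\ip\lambda y}\gamma_t(y)\,h(dy).
\end{equation}

{\rm(b)} Suppose that $\Theta$ is open, $\EE\xi\notin Q$, and $\PP(\ip\theta\xi>0)>0$ for all $\theta\in Q\setminus\{0\}$. For $x\in Q\setminus\{0\}$, let $\lambda$ maximize $\ip\theta x$ over $\{\theta\in Q:\psi(\theta)\le1\}$, and put $t:=v(x)$. Then \eqref{main} holds for $B=x+Q$ uniformly as $\|x\|\to\infty$. So does~\eqref{orth} if $\Gamma$ is a product.
\end{theorem}

We turn to roots that may lie on $\partial\Theta$. Fix a root $\lambda\in Q$, and put $I:=\{i:\lambda_i>0\}$, $k:=|I|$. Let $g\in\R^d$ and $r>0$ be such that
\begin{equation}\label{ray}
rg\le m,\qquad rg_I=m_I .
\end{equation}
This says that $(\lambda,s/r)$ supports $sg+Q$. Put $J:=\{j\notin I:rg_j=m_j\}$. We need the following condition, which holds automatically if $k\le3$ or $\lambda\in{\rm int}\,\Theta$.

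\smallskip
[\textbf{C}$_3$] \emph{$\PP_\lambda(\ip\lambda\xi>z)=o(z^{-(k-1)/2})$ as $z\to\infty$.}

\begin{theorem}\label{T3}
Assume \eqref{ray} and {\rm[\textbf{C}$_3$]}. Let $B=sg+Q$, $t=s/r$, $s\to\infty$, and write $p_s:=s^{-(k-1)/2}e^{-s\ip\lambda g}$.
\begin{itemize}
\item[\rm(a)] If $\EE_\lambda\|\xi^\perp\|^2<\infty$, then \eqref{main} holds and $\PP(\eta(B)<\infty)\asymp p_s$. If, moreover, $\Gamma$ is a product, then \eqref{orth} holds with $x=sg$.
\item[\rm(b)] If $\EE_\lambda\|(\xi^\perp)_I\|^2=\infty$, then $\PP(\eta(B)<\infty)=o(p_s)$.
\item[\rm(c)] Deleting the coordinates outside $I\cup J$ changes $\PP(\eta(B)<\infty)$ by $o(p_s)$. Hence these coordinates need no variance.
\item[\rm(d)] For every $k=d\ge4$, part {\rm(a)} becomes false if $o$ is replaced with $O$ in {\rm[\textbf{C}$_3$]}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
If $\Gamma=\R^d$ in Theorem~\ref{T3}{\rm(a)}, then
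\[
\PP(\eta(sg+Q)<\infty)=As^{-(k-1)/2}e^{-s\ip\lambda g}(1+o(1)),
\]
where
\begin{equation}\label{A}
A=\frac{\kappa(\lambda)\,r^{(k-1)/2}}{\prod_{i\in I}\lambda_i}\int_{\{z:\,z_I=0,\ z_J\ge0\}}\gamma_1(z)\prod_{j\notin I}dz_j\in(0,\infty).
\end{equation}
For $k=d$ the integral is understood as $\gamma_1(0)$.
\end{corollary}

\begin{theorem}\label{T4}
Let $d=2$, let $g$ and $\lambda$ have positive components, and let $\psi(\lambda)\le1$. Put $W:=g_1\xi_2-g_2\xi_1$. Then
\begin{equation}\label{liminf}
\liminf_{s\to\infty}s^{1/2}e^{s\ip\lambda g}\,\PP(\eta(sg+Q)<\infty)>0
\end{equation}
if and only if $\lambda$ is a root, $\EE_\lambda W=0$ and $\EE_\lambda W^2<\infty$. If these conditions hold and $\Gamma=\R^2$, then the limit exists and equals $\kappa(\lambda)(\lambda_1\lambda_2)^{-1}(2\pi r\,\EE_\lambda W^2)^{-1/2}$, where $m=rg$.
\end{theorem}

\begin{remark}
The main theorem of~\cite{PB} is the case $k=d$, $\lambda\in{\rm int}\,\Theta$ of Corollary~\ref{Cor}. Its assumption $\ip\lambda{\EE\xi}<0$ follows from $\psi(\lambda)=1$ by Jensen's inequality, so the situation discussed in Remark~3 of~\cite{PB} does not arise. The case $k<d$ confirms the exponents predicted in Remark~2 there. For $d=1$, \eqref{A} is the Cram\'er--Lundberg constant in Goldie's form~\cite{Go}, with $\kappa(\lambda)=\EE(1-\exp\{\lambda\sup_{n\ge1}S(n)\})^+$.
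\end{remark}

\begin{remark}
The last two assumptions of Theorem~\ref{T2}(b) exclude only trivial cases. If $\EE\xi\in Q$, the hitting probability is $1$, by the central limit theorem and the Hewitt--Savage law. If $\ip\theta\xi\le0$ a.s.\ for some $\theta\in Q\setminus\{0\}$, it is $0$ for all $x$ with positive components.
\end{remark}

\begin{remark}
We do not give asymptotics when the optimal tilt has $\psi(\lambda)<1$. Already for $d=1$ they then depend on the fine behaviour of the tail of~$F$. For $d\ge3$ our conditions are sharp in the sense of Theorem~\ref{T3}(b),\,(d), but we do not claim a full analogue of Theorem~\ref{T4}.
\end{remark}

\section{Proofs}\label{S3}

The following notation is used throughout this section:
\begin{itemize}
\item $U:=\sum_{n\ge0}F^{*n}$ and $U_\lambda:=\sum_{n\ge0}F_\lambda^{*n}$, so that $U(dy)=e^{-\ip\lambda y}U_\lambda(dy)$;
\item $X(u)$, $u\ge0$, is a compound Poisson process with L\'evy measure $F_\lambda$, so that $U_\lambda=\int_0^\infty\PP(X(u)\in\cdot\,)\,du$;
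\item $w(y):=e^{-\ip\lambda{y-b}}$ and $\cV:=t^{-a}\vol(B\cap K_1)$;
\item \emph{cells} are the cubes of a fixed partition of $\R^d$ into half-open cubes of diameter~$1$.
\end{itemize}
The root either ranges over $\cL$ or is fixed, and $t\ge1$. Positive constants $c,C$ may change from line to line. They do not depend on $t$, $B$, $R$ or $\lambda\in\cL$. To prove a uniform statement it suffices to argue along an arbitrary sequence of triples $(\lambda,t,B)$ with $t\to\infty$.

By Chebyshev's inequality,
\begin{equation}\label{cheb}
\sum_{j\ge n}\PP(\ip\lambda{S(j)}\ge-z)\le e^{z/2}\sum_{j\ge n}\psi(\lambda/2)^j\le Ce^{z/2-cn}.
\end{equation}
Hence a set $B$ supported by $(\lambda,t)$ is visited finitely many times a.s. Summing over the time of the last visit gives
\begin{equation}\label{last}
\PP(\eta(B)<\infty)=\int_Bq_B\,dU=e^{-\ip\lambda b}\int_Bwq_B\,dU_\lambda .
\end{equation}
We first reduce \eqref{main} to estimates for $U_\lambda$.

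\begin{lemma}\label{L1}
Assume {\rm[\textbf{C}$_2$]} and let $R\ge1$.

{\rm(a)} At most $CR^d\vol(B\cap K_1)$ cells meet $B\cap K_R$.

{\rm(b)} $h(B\cap K_{R_0})\ge c\vol(B\cap K_1)$.

{\rm(c)} If a measure $\mu$ satisfies
\begin{equation}\label{dom}
w(y)\mu(y+O_1)\le Ct^{-a}\big(1+v(y)-t+\|y^\perp\|/\sqrt t\,\big)^{-d-1},\qquad y\in B,
\end{equation}
then $\int_Bw\,d\mu\le C\cV$ and $\int_{B\setminus K_R}w\,d\mu\le C\cV/R$. This applies, in particular, to $d\mu=\gamma_t\,dh$.
\end{lemma}

\begin{proof}
(a) We may assume that $R\ge R_0$. The convex set $M:=B\cap K_R$ contains a ball $z+O_\rho$, so $M+O_1\subset z+(1+1/\rho)(M-z)$. Since $K_R-b=R(K_1-b)$ and $b\in{\rm cl}\,B$, we also have $\vol M\le R^d\vol(B\cap K_1)$. Every cell meeting $M$ lies in $M+O_1$.

(b) Take $R=R_0$ and $\rho'\in(\rho_\Gamma,\rho)$. Then $M\supset M'+O_{\rho'}$, where $M':=(1-\rho'/\rho)M+(\rho'/\rho)z$. As $\inf_yh(y+O_{\rho'})>0$, Fubini's theorem gives
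\[
\vol(O_{\rho'})\,h(M)\ge\int_{M'}h(y+O_{\rho'})\,dy\ge c\vol M .
\]

(c) By (a) and \eqref{dom}, the shell $B\cap(K_{2^{j+1}R}\setminus K_{2^jR})$ contributes at most $C(2^jR)^{-1}\cV$, and $B\cap K_1$ contributes at most $C\cV$. Sum over $j\ge0$.
\end{proof}

\begin{lemma}\label{L2}
Assume {\rm[\textbf{C}$_2$]}. Suppose that measures $\tU\le U_\lambda$ have the following properties as $t\to\infty$:
\begin{itemize}
\item[\rm(i)] for each $R$, $\tU(\Delta)=\gamma_t(y)h(\Delta)+o(t^{-a})$ uniformly in $y\in K_R$ and convex Borel $\Delta\subset y+O_1$;
\item[\rm(ii)] $\lim_{R\to\infty}\limsup_{t\to\infty}\cV^{-1}\int_{B\setminus K_R}w\,d\tU=0$;
\item[\rm(iii)] $\int_Bw\,d(U_\lambda-\tU)=o(\cV)$.
\end{itemize}
Then \eqref{main} holds.
\end{lemma}

\begin{proof}
We first show that (i) alone implies, for fixed $R$,
\begin{equation}\label{box}
\int_{B\cap K_R}wq_B\,d\tU=\int_{B\cap K_R}wq_B\gamma_t\,dh+o(\cV).
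\end{equation}
By (i) and Lemma~\ref{L1}(a), both $\tU$ and $\gamma_t\,dh$ give mass $O(\cV)$ to $B\cap K_R$. Put $q_B^n(y):=\PP(y+S(j)\notin B,\ 1\le j\le n)$. By \eqref{cheb}, $0\le q_B^n-q_B\le Ce^{CR-cn}$ on $K_R$. So it suffices to prove \eqref{box} with $q_B^n$ in place of $q_B$, for fixed $n$. For $y\in B$,
\[
w(y)q_B^n(y)=\sum_{M\subset\{1,\dots,n\}}(-1)^{|M|}\,\EE\int_0^1\ind\big\{w(y)>z,\ y+S(j)\in B\text{ for all }j\in M\big\}\,dz .
\]
Each indicator here is that of a convex set of points $y$. Apply (i) to the intersection of this set with $B\cap K_R$ and a cell, noting that $\gamma_t$ varies by $o(t^{-a})$ over a cell. The error is $2^no(t^{-a})$ per cell, and there are $O(t^a\cV)$ cells. This proves \eqref{box}.

Combining \eqref{last}, \eqref{box}, (ii), (iii) and Lemma~\ref{L1}(c), we get
\[
e^{\ip\lambda b}\,\PP(\eta(B)<\infty)=\int_Bwq_B\gamma_t\,dh+o(\cV)\le C\cV .
\]
It remains to bound the left-hand side from below by $c\cV$. Let $M:=B\cap K_{R_0}$. By (i) and Lemma~\ref{L1}(a),\,(b), we have $\tU(M)\ge c\cV$ for large $t$, so $U(M)\ge ce^{-\ip\lambda b}\cV$. On the other hand, the strong Markov property at time $\eta(M)$ and \eqref{cheb} give $U(M)\le C\,\PP(\eta(M)<\infty)\le C\,\PP(\eta(B)<\infty)$.
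\end{proof}

Next we need a uniform version of Stone's local limit theorem~\cite{St}. We prove it by Breiman's method \cite[Ch.~10]{Br}. Put
\[
H_N(u,y):=(1+u)^{-d/2}\big(1+\|y\|/\sqrt{1+u}\,\big)^{-N}.
\]

\begin{lemma}\label{L3}
Let $\nu$ be either $F_\lambda$ with $\lambda\in\cL$, or $e^{-\|x\|/L}F_\lambda(dx)$ with a fixed root $\lambda$ and a fixed $L>0$. Let $X_\nu$ be a compound Poisson process with L\'evy measure $\nu$, and put $m_\nu:=\int x\,\nu(dx)$, $\Sigma_\nu:=\int xx^T\nu(dx)$. For each $N$ there are a constant $C$ and a function $\varepsilon(u)\to0$, $u\to\infty$, such that for all these $\nu$, all $y$ and all convex Borel $\Delta\subset y+O_1$,
\begin{align}
\PP(X_\nu(u)\in y+O_1)&\le CH_N(u,y-um_\nu),&&u\ge0,\label{ub}\\
\big|\PP(X_\nu(u)\in\Delta)-h(\Delta)\varphi_{u\Sigma_\nu}(y-um_\nu)\big|&\le\varepsilon(u)H_N(u,y-um_\nu),&&u\ge1.\label{llt}
\end{align}
\end{lemma}

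\begin{proof}
The measures $\nu$ have the same support as $F$, form a compact family, and have uniformly bounded moments of each order. Change coordinates linearly so that $\Gamma=\R^p\times\Z^{d-p}$ and $h$ is the product of the Lebesgue and counting measures. After replacing $O_1$ with a larger ball $O$, we may assume that $y\in\Gamma$; this changes the normal density by $o(u^{-d/2})$.

On $\widehat\Gamma:=\R^p\times[-\pi,\pi]^{d-p}$, the function $\int(1-\cos\ip\theta x)\,\nu(dx)$ vanishes only at $\theta=0$. Since $\Sigma_\nu$ is positive definite, it follows that $|\EE e^{i\ip\theta{X_\nu(u)}}|\le e^{-cu\|\theta\|^2}$ on any given compact subset of~$\widehat\Gamma$.

Let $f_0(z):=\prod_j(\sin(\delta z_j)/(\delta z_j))^2$, with $\delta$ so small that $f_0\ge1/2$ on $O$. For $\vartheta\in\R^d$, the function $f(z):=e^{i\ip\vartheta z}f_0(z)$ on $\Gamma$ has a continuous, compactly supported Fourier transform on $\widehat\Gamma$. Fourier inversion, the substitution $\theta\to\theta/\sqrt u$ and dominated convergence give
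\begin{equation}\label{four}
u^{d/2}\Big|\EE f(X_\nu(u)-y)-\varphi_{u\Sigma_\nu}(y-um_\nu)\int f\,dh\Big|\to0
\end{equation}
uniformly in $y\in\Gamma$ and $\nu$.

Taking $\vartheta=0$ yields \eqref{ub} with $N=0$. For general $N$, write $X_\nu(u)$ as the sum of two independent copies of $X_\nu(u/2)$. If $\|y-um_\nu\|\ge2$ in the original norm and $X_\nu(u)\in y+O_1$, then one copy deviates from its mean by at least $\|y-um_\nu\|/4$. Apply Markov's inequality to that copy, using $\EE\|X_\nu(u)-um_\nu\|^N\le C(1+u)^{N/2}$, and apply the case $N=0$ to the other one.

Now take a sequence $(\nu,u,y)$ with $u\to\infty$ along which $u^{d/2}\varphi_{u\Sigma_\nu}(y-um_\nu)$ converges to some $\ell$. By \eqref{four} and L\'evy's continuity theorem, the measures $u^{d/2}f_0(z)\PP(X_\nu(u)-y\in dz)$ converge weakly to $\ell f_0(z)h(dz)$. Multiply them by a continuous compactly supported function equal to $1/f_0$ on $O$. Weak convergence to an absolutely continuous measure on $\R^p$ is uniform over convex Borel sets~\cite{RR}. We apply this on each of the finitely many cosets of $\R^p\times\{0\}$ that meet~$O$. It follows that the left-hand side of \eqref{llt} is uniformly $o(u^{-d/2})$. By \eqref{ub} it is also at most $CH_{2N}(u,y-um_\nu)$. The geometric mean of the two bounds gives \eqref{llt}.
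\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We apply Lemma~\ref{L2} with $\tU=U_\lambda$, so that (iii) is trivial. Let $v=v(y)\ge1$, and note that $\|y-um\|\ge c(|v-u|+\|y^\perp\|)$. For $u\notin[v/2,2v]$ this gives $H_N(u,y-um)\le C(u+v+\|y^\perp\|)^{-N/2}$. By \eqref{ub}, such times contribute to $U_\lambda(y+O_1)$ less than any power of $1/(v+\|y^\perp\|)$. Also,
\[
\int_{v/2}^{2v}H_{d+3}(u,y-um)\,du\le Cv^{-a}\big(1+\|y^\perp\|/\sqrt v\,\big)^{-d-1}.
\]
So $U_\lambda(y+O_1)$ obeys the last bound too. For $y\in B$ we have $v\ge t$, $\sqrt v\le\sqrt t\,\sqrt{1+v-t}$ and $w(y)\le e^{-c(v-t)}$. Therefore $U_\lambda$ satisfies \eqref{dom}, and (ii) follows.

For $y\in K_R$, the same estimates, \eqref{llt} and the substitution $u=v+z\sqrt t$ give
\[
t^aU_\lambda(\Delta)=h(\Delta)\int_{-v/(2\sqrt t)}^{v/\sqrt t}\varphi_{(u/t)\Sigma}\big(y^\perp/\sqrt t-zm\big)\,dz+o(1).
\]
The integrand is at most $Ce^{-cz^2}$, so the integral is $\gamma_1(y/\sqrt t)+o(1)$ uniformly. This is~(i).
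\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) Here necessarily $\lambda\in Q$. Let $\mu$ be the probability measure proportional to $\ind_Bw\gamma_t\,dh$. By Lemma~\ref{L1}, the normalizing constant is of the order of $\cV$. In view of \eqref{main}, it suffices to show that $\int q_B\,d\mu=\kappa(\lambda)+o(1)$, since \eqref{main} also shows that $\int q_B\,d\mu\ge c$.

As $\Gamma$ is a product, $B\cap\Gamma$ has a least element $\bar x$. Let $\zeta$ be independent of the RW and such that $\bar x+\zeta$ has law $\mu$. Then
\[
\int q_B\,d\mu=\PP(\text{there is no $j\ge1$ with }S(j)+\zeta\ge0).
\]
For fixed $z\in\Gamma\cap Q$, the invariance of $h$ gives
\[
\PP(\zeta\ge z)=e^{-\ip\lambda z}\int\frac{\gamma_t(y+z)}{\gamma_t(y)}\,\mu(dy)=e^{-\ip\lambda z}+o(1)=\PP(E/\lambda\ge z)+o(1).
\]
The middle equality follows from Lemma~\ref{L1}(c), because $|\gamma_t(y+z)-\gamma_t(y)|\le C_zt^{-a-1/2}(1+\|y^\perp\|/\sqrt t)^{-d-1}$.

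For $M\subset\{1,\dots,n\}$, let $z_M\in\Gamma\cap Q$ be the componentwise maximum of $0$ and the vectors $-S(j)$, $j\in M$. By inclusion--exclusion,
\[
\PP(\text{there is no $j\in\{1,\dots,n\}$ with }S(j)+\zeta\ge0)=\sum_M(-1)^{|M|}\,\PP(\zeta\ge z_M),
\]
and the same identity holds for $E/\lambda$. By bounded convergence, the two probabilities differ by $o(1)$ for each fixed $n$. The variables $\ip\lambda\zeta$ are tight by Lemma~\ref{L1}(c), and $S(j)+E/\lambda\ge0$ implies $\ip\lambda{S(j)}\ge-\sum_iE_i$. So by \eqref{cheb} the times $j>n$ are negligible as $n\to\infty$, uniformly, in both cases.

(b) The convex set $\Lambda:=\{\theta\in Q:\psi(\theta)\le1\}$ is closed by Fatou's lemma. It contains no ray, since $\psi(u\theta)\to\infty$ as $u\to\infty$ for $\theta\in Q\setminus\{0\}$. Hence it is a compact subset of $\Theta$. As $\EE\xi\notin Q$, there is a $\theta_0$ with positive components and $\psi(\theta_0)<1$. By the Kuhn--Tucker theorem,
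\[
x=t\nabla\psi(\lambda)-z,\qquad t\ge0,\quad z\in Q,\quad\ip\lambda z=0,\quad t(\psi(\lambda)-1)=0 .
\]
Also $t\ip\lambda{\nabla\psi(\lambda)}=\ip\lambda x\ge\ip{\theta_0}x\ge c\|x\|$. Therefore $t\ge c\|x\|$, $\psi(\lambda)=1$, $\|\lambda\|\ge c$, $t=v(x)$, and $(\lambda,t)$ supports $x+Q$. Apply Theorem~\ref{T1} and part (a) with $\cL:=\{\theta\in\Lambda:\psi(\theta)=1,\ \|\theta\|\ge c\}$.
\end{proof}

From now on the root $\lambda$ is fixed and may lie on $\partial\Theta$. We set
\[
\tU:=\int_{t/2}^{2t}\PP(X(u)\in\cdot\,)\,du .
\]
Fix $L>0$ and write $X=X'+X''$, where $X'$ and $X''$ are independent compound Poisson processes with L\'evy measures $\nu:=e^{-\|x\|/L}F_\lambda(dx)$ and $F_\lambda-\nu$. Constants may depend on $L$. The L\'evy processes
\[
Y(u):=X''(u)+um_\nu,\qquad V(u):=v(Y(u))
\]
have means $um$ and $u$, respectively. Applying \eqref{ub} to $X'$ conditionally on $X''$, we get
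\begin{equation}\label{cond}
\PP(X(u)\in y+O_1)\le C\,\EE H_N(u,y-Y(u)).
\end{equation}
Further,
\begin{equation}\label{Hf}
H_3(u,y-Y(u))\le\frac{Cf(u,v(y))}{(1+u)^a},\qquad f(u,z):=\frac1{\sqrt{1+u}}\Big(1+\frac{|V(u)-z|}{\sqrt{1+u}}\Big)^{-3}.
\end{equation}

\begin{lemma}\label{L4}
The variables $Z(z):=\int_0^\infty f(u,z)\,du$ satisfy $\sup_z\EE Z(z)^2<\infty$. Moreover, let $R\ge1$, let $\mathcal T$ be a random set of times, and let $\mathcal E$ be an event on which $|V(u)-z|>R\sqrt{1+u}$ for all $u\in\mathcal T$. Then
\begin{equation}\label{Zb}
\EE\int_{\mathcal T}f(u,z)\,du\le C/R+C\,\PP(\mathcal E^c)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\EE_\lambda e^{-\ip\lambda\xi}=1$ and $\EE V(1)=1$, there is a $\theta>0$ with $\EE e^{-\theta(V(u)-u/2)}\le e^{-cu}$. So for $\ell\ge1$ the time $T(\ell)$ that $V(u)-u/2$ spends in $(-\infty,\ell]$ satisfies
\[
\EE T(\ell)^2\le2\int_0^\infty u\min\{1,e^{\theta\ell-cu}\}\,du\le C\ell^2 .
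\]
Let $N_R:=\int_0^\infty(1+u)^{-1/2}\ind\{|V(u)-z|\le R\sqrt{1+u}\}\,du$, and let $\tau$ be the first time at which the indicator equals~$1$. If it also equals $1$ at time $\tau+u$, then
\[
V(\tau+u)-V(\tau)\le2R\sqrt{1+\tau}+R\sqrt u\le3R^2\sqrt{1+\tau}+u/2 .
\]
By the strong Markov property, $(\EE N_R^2)^{1/2}\le CR^2$. Now $Z(z)\le C\sum_{j\ge0}2^{-3j}N_{2^j}$, which is bounded in $L^2$. The part of $Z(z)$ coming from the times with $|V(u)-z|>R\sqrt{1+u}$ is at most $C\sum_{j\ge0}(2^jR)^{-3}N_{2^{j+1}R}$, whose mean is at most $C/R$. The Cauchy--Schwarz inequality on $\mathcal E^c$ completes the proof.
\end{proof}

By \eqref{cond}, \eqref{Hf} and Lemma~\ref{L4},
\begin{equation}\label{key}
\sup_y\int_0^\infty(1+u)^a\,\PP(X(u)\in y+O_1)\,du<\infty .
\end{equation}
The next two lemmas together form the renewal theorem that we need.

\begin{lemma}\label{L5}
If $\PP_\lambda(v(\xi)>z)=o(z^{-a})$, then $(U_\lambda-\tU)(y+O_1)=o(t^{-a})$ uniformly in $y$ with $|v(y)-t|\le t/4$.
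\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$ and let $\mathcal T:=[\varepsilon t,t/2]\cup[2t,\infty)$. By the strong law of large numbers, for every $R$ the event $\mathcal E$ in Lemma~\ref{L4} can be chosen, for all $z\in[3t/4,5t/4]$ at once, with probability tending to~$1$. By \eqref{cond}--\eqref{Zb}, the times in $\mathcal T$ contribute $o(t^{-a})$.

For the times $u\le\varepsilon t$, put $\chi(x):=\min\{v(x)^+/t,1\}$, and let $\Xi(u)$ be the sum of $\chi$ over the jumps of $X$ in $[0,u]$. For large $t$, $X(u)\in y+O_1$ implies $v(X(u))\ge t/2$, and hence $\Xi(u)\ge1/2$. Take $n:=d^2$. The multivariate Mecke formula \cite[Ch.~4]{LP} shows that $\EE[\Xi(u)^n;X(u)\in y+O_1]$ equals
\[
\sum u^\ell\int\PP(X(u)+x_1+\dots+x_\ell\in y+O_1)\prod_{i=1}^\ell\chi(x_i)^{n_i}F_\lambda(dx_i).
\]
Here the sum is over the partitions of $\{1,\dots,n\}$, and $n_1,\dots,n_\ell$ are the block sizes. Integrating in $u$ and using \eqref{key}, we get
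\[
\int_0^{\varepsilon t}\PP(X(u)\in y+O_1)\,du\le C\sum(1+\varepsilon t)^{(\ell-a)^+}\prod_{i=1}^\ell M_{n_i},
\]
where
\[
M_j:=\EE_\lambda\chi(\xi)^j=jt^{-j}\int_0^tz^{j-1}\PP_\lambda(v(\xi)>z)\,dz .
\]
We have $M_j\le C/t$ for all $j\ge1$, and $M_j=o(t^{-a})$ for $j>a$. If $\ell\le a$, then some block has size at least $n/a>a$, so the term is $o(t^{-a})$. If $\ell>a$, then $\ell-a\ge1/2$, and the term is at most $Ct^{-a}(\varepsilon+1/t)^{1/2}$. Let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{L6}
Fix $R_1>0$. Uniformly in $y$ with $|v(y)-t|\le R_1$ and in convex Borel $\Delta\subset y+O_1$,
\[
\tU(\Delta)=\begin{cases}\gamma_t(y)h(\Delta)+o(t^{-a})&\text{if }\EE_\lambda\|\xi^\perp\|^2<\infty,\\ o(t^{-a})&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Apply \eqref{llt} to $X'$ conditionally on $X''$. Since $X''(u)\in\Gamma$, the shift by $X''(u)$ does not change $h(\Delta)$. Bounding the error by \eqref{Hf} and Lemma~\ref{L4}, we obtain
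\[
t^a\tU(\Delta)=h(\Delta)\,\EE\mathcal I+o(1),\qquad\mathcal I:=\int_{t/2}^{2t}t^a\varphi_{u\Sigma_\nu}(y-Y(u))\,du .
\]
The integrand is at most $Cf(u,v(y))$.

Fix $R\ge4$ and let $\tau:=\inf\{u:V(u)>t-R\sqrt t\}$. Then $\tau/t\to1$ a.s. The renewal measure of $V$ is bounded on unit intervals, so the overshoot at $\tau$ exceeds $z$ with probability at most $C\sum_{j\ge0}\PP_\lambda(v(\xi)>z+j)$. Thus the overshoot is tight. By the strong Markov property and the strong law,
\[
\sup_{u\ge0}\frac{\|Y(\tau+u)-Y(\tau)-um\|}{u+\sqrt t}\to0\quad\text{in probability.}
\]

This has two consequences. First, with probability tending to $1$, we have $|V(u)-v(y)|>R\sqrt{1+u}/4$ for all $u\in[t/2,2t]\setminus[\tau,\tau+2R\sqrt t]$. By \eqref{Zb}, these times contribute at most $C/R+o(1)$ to $\EE\mathcal I$. Second, with $\zeta_t:=(y^\perp-Y(\tau)^\perp)/\sqrt t$,
\[
\big(y-Y(\tau+z\sqrt t)\big)/\sqrt t=\zeta_t+(R-z)m+o(1)
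\]
in probability, uniformly in $z\in[0,2R]$. So the contribution of the remaining times to $\mathcal I$, which is at most $CR$, equals $\int_{-R}^R\varphi_{\Sigma_\nu}(\zeta_t+zm)\,dz+o(1)$ in probability. Put $\gamma'(x):=\int_\R\varphi_{\Sigma_\nu}(x+zm)\,dz$. Since $\|\zeta_t+zm\|\ge c|z|$, we conclude that
\begin{equation}\label{EI}
|\EE\mathcal I-\EE\gamma'(\zeta_t)|\le C/R+o(1).
\end{equation}

Note that $\gamma'(x)$ is $\|\lambda\|/\ip\lambda m$ times the value at $x^\perp$ of the normal density on $\lambda^\perp$ with covariance $\Sigma_1:=\int x^\perp(x^\perp)^T\nu(dx)$. Suppose that $\EE_\lambda\|\xi^\perp\|^2<\infty$. The process $Y^\perp$ is centred, so by Anscombe's theorem $Y(\tau)^\perp/\sqrt t$ is asymptotically centred normal with covariance ${\rm Cov}_\lambda\,\xi^\perp-\Sigma_1$. As $\gamma'$ is bounded and Lipschitz, $\EE\gamma'(\zeta_t)=\gamma_1(y/\sqrt t)+o(1)$ uniformly in $y$. Let $R\to\infty$ in \eqref{EI}.

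If the variance is infinite, \eqref{EI} gives $\limsup\EE\mathcal I\le\sup\gamma'$. The matrix $\Sigma_1$ is positive definite on $\lambda^\perp$ and increases with $L$, and its trace tends to infinity. Hence $\sup\gamma'\to0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(a)--(c)}]
Let $B_I:=\{y:y_I\ge b_I\}\supset B$. On this set $w(y)\le e^{-c\|y_I-b_I\|}$, and both $w(y)$ and $v(y)$ depend on $y_I$ only. The RW $S_I$ in $\R^k$ satisfies [\textbf{C}$_1$] and has the root $\lambda_I$. Apply Lemma~\ref{L5} to it on the cells with $|v(y)-t|\le t/4$, and \eqref{key} on the other cells. This gives
\begin{equation}\label{rem}
\int_{B_I}w\,d(U_\lambda-\tU)=o(t^{-(k-1)/2}).
\end{equation}

For (b), apply \eqref{key} and Lemma~\ref{L6} to $S_I$. By dominated convergence, $\int_{B_I}w\,d\tU=o(t^{-(k-1)/2})$. Together with \eqref{last} and \eqref{rem}, this proves (b).

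For (a) and (c), we show that for all large $R$, possibly depending on $t$, and all Borel $M\subset B_I\setminus K_R$,
\begin{equation}\label{tail}
\int_Mw\,d\tU\le Ct^{-(k-1)/2}\Big[R^{-1}+\PP\Big(\sup_{u\le2t}\|Y(u)^\perp\|>R\sqrt t/4\Big)^{1/2}\Big].
\end{equation}
The left-hand side is at most $C\int_{M+O_1}e^{-c\|y_I-b_I\|}\,\tU(y+O_1)\,dy$. Use \eqref{cond} with $N=d+5$ and the inequality
\[
1+|V(u)-t|/\sqrt t\le C(1+\|y_I-b_I\|)\big(1+\|y-Y(u)\|/\sqrt t\,\big).
\]
This gives $\int_Mw\,d\tU\le Ct^{-(k-1)/2}\,\EE[Z(t)G]$, where
\[
G:=t^{-(d-k)/2}\sup_{u\le2t}\int_{M+O_1}e^{-c\|y_I-b_I\|}\big(1+\|y-Y(u)\|/\sqrt t\,\big)^{-d-2}\,dy\le C .
\]
Suppose that $\sup_{u\le2t}\|Y(u)^\perp\|\le R\sqrt t/4$. Each $y\in M+O_1$ lies outside $K_{R/2}$, so either $\|y_I-b_I\|\ge cR$, or $\|y-Y(u)\|\ge cR\sqrt t$ for all $u\le2t$. Hence $G\le C/R$ on this event. Now \eqref{tail} follows from Lemma~\ref{L4} and the Cauchy--Schwarz inequality.

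(a) Since $b+Q\subset B\subset B_I$, we have $\vol(B\cap K_1)\asymp t^{(d-k)/2}$, that is, $\cV\asymp t^{-(k-1)/2}$. In Lemma~\ref{L2}, property (i) is given by Lemma~\ref{L6}, and (iii) by \eqref{rem}. Property (ii) follows from \eqref{tail}, since by Doob's inequality the probability there is at most $C/R^2$. So \eqref{main} holds. The proof of Theorem~\ref{T2}(a) used only \eqref{cheb}, \eqref{main} and Lemma~\ref{L1}, so it applies unchanged.

(c) Let $B':=\{y:y_{I\cup J}\ge sg_{I\cup J}\}$ and $M:=B'\setminus B$. The change in the hitting probability is at most $U(M)=e^{-\ip\lambda b}\int_Mw\,dU_\lambda$. Each $y\in M$ has $\|y-b\|\ge ct$, so $M$ is disjoint from $K_R$ for $R=\delta\sqrt t$ with a small $\delta>0$. For this $R$, the probability in \eqref{tail} tends to $0$ by the strong law. Now use \eqref{rem} and \eqref{tail}.
\end{proof}

Part (d) is proved in Section~\ref{S4}.

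\begin{proof}[Proof of Corollary~\ref{Cor}]
In \eqref{orth}, substitute $y_I=b_I+z'$ and $y_j=b_j+z_j\sqrt t$ for $j\notin I$. Writing $z:=(z_j)_{j\notin I}$, the integral becomes
\[
t^{-(k-1)/2}e^{-s\ip\lambda g}\int_{z'\ge0}\int e^{-\ip{\lambda_I}{z'}}\gamma_1\big((z'/\sqrt t,z)\big)\,\ind\big\{z_j\ge\sqrt t\,(rg_j-m_j),\ j\notin I\big\}\,dz\,dz' .
\]
The lower bounds on $z_j$ equal $0$ for $j\in J$ and tend to $-\infty$ otherwise. Since $(0,z)\in\lambda^\perp$, we have $\gamma_1((z'/\sqrt t,z))\le C\exp\{C\|z'\|/\sqrt t-\|z\|\}$. Dominated convergence gives \eqref{A}, and $A>0$ by Theorem~\ref{T3}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For a root, $\EE_\lambda W=0$ means that $m=rg$ with $r>0$. In that case $\xi^\perp$ is $W$ times a fixed vector, and $\gamma_1(0)=(2\pi r^2\EE_\lambda W^2)^{-1/2}$. So sufficiency and the value of the limit follow from Theorem~\ref{T3}(a) and Corollary~\ref{Cor}.

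Conversely, assume \eqref{liminf}. Let $\PP_\lambda$ now refer to the jump law $e^{\ip\lambda y}F(dy)/\psi(\lambda)$, and put $W_n:=g_1S_2(n)-g_2S_1(n)$ and $V_n:=\ip\lambda{S(n)}/\ip\lambda g$. If $S(n)\in sg+Q$, then $\ip\lambda{S(n)-sg}\ge c(|W_n|+|V_n-s|)$. Multiply the inequality $\PP(\eta(sg+Q)<\infty)\le U(sg+Q)$ by $e^{s\ip\lambda g}$ and integrate over $s\in[0,T]$. For large $T$ and all $\theta\in(0,c]$ we get
\[
c_1\sqrt T\le\sum_{n\ge0}\psi(\lambda)^n\,\EE_\lambda\big[e^{-c|W_n|}\min\{1,e^{-\theta(V_n-T)}\}\big],
\]
with $c_1>0$ not depending on $\theta$. This forces $\psi(\lambda)=1$.

Then $\EE_\lambda V_1\in(0,\infty]$. Given $\beta>1/\EE_\lambda V_1$, choose $\theta$ so small that $\EE_\lambda e^{-\theta V_1}\le e^{-\theta/\beta}$. The terms with $n>\beta T$ then add up to $O(1)$, and so
\begin{equation}\label{nec}
\liminf_{T\to\infty}T^{-1/2}\sum_{n\le\beta T}\EE_\lambda e^{-c|W_n|}\ge c_1 .
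\end{equation}
By [\textbf{C}$_1$], $W$ is not a.s.\ zero. If it had a finite non-zero mean, $W_n$ would be transient and the sum in \eqref{nec} would be bounded. In particular, $W$ is non-degenerate. For a non-degenerate $W$, $\sup_z\PP_\lambda(|W_n-z|\le1)$ is $O(n^{-1/2})$, and it is $o(n^{-1/2})$ if $\EE_\lambda W^2=\infty$ (see~\cite{Es}). Hence \eqref{nec} forces $\EE_\lambda W^2<\infty$, and so $\EE_\lambda W=0$. The left-hand side of \eqref{nec} is at most $C\sqrt\beta$, so $\beta$ cannot be arbitrarily small. Thus $\EE_\lambda V_1<\infty$. As $\xi$ is a linear function of $(V_1,W)$, $\lambda$ is a root.
\end{proof}

\section{Examples}\label{S4}

\emph{The transition between the two bivariate regimes.} Let $d=2$ and $\Gamma=\R^2$ in Theorem~\ref{T2}. With $\sigma^2:=\EE_\lambda(m_1\xi_2-m_2\xi_1)^2$, we have $\gamma_t(y)=\varphi_{t\sigma^2}(m_1y_2-m_2y_1)$. Let $\Phi$ be the standard normal distribution function and $\Psi(z):=e^{z^2/2}(1-\Phi(z))$. Suppose that the GMPP is the vertex, that is, $x=tm$, and that $m_1,m_2>0$. Integrating in \eqref{orth} along the lines parallel to $m$ gives
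\[
\PP(\eta(x+Q)<\infty)\sim\frac{\kappa(\lambda)}{\ip\lambda m}\Big[\Psi\Big(\frac{\lambda_2\sigma\sqrt t}{m_1}\Big)+\Psi\Big(\frac{\lambda_1\sigma\sqrt t}{m_2}\Big)\Big]e^{-\ip\lambda x}.
\]
If $\lambda_2=0$, so that the GMPP is on the side $y_1=x_1$, then
\[
\PP(\eta(x+Q)<\infty)\sim\frac{\kappa(\lambda)}{\lambda_1m_1}\,\Phi\Big(\frac{m_1(tm_2-x_2)}{\sigma\sqrt t}\Big)e^{-\lambda_1x_1}.
\]
Since $\Psi(0)=1/2$ and $\Psi(z)\sim(2\pi)^{-1/2}/z$ as $z\to\infty$, these formulae join the two regimes found in~\cite{APP} continuously.

\medskip
\emph{Other shapes.} Let $\lambda\in{\rm int}\,\Theta$ be a root and $G:=\{y:v(y)\ge1+\|y^\perp\|^\alpha\}$ with $\alpha\ge1$. Then $(\lambda,s)$ supports $sG$, and the cap $sG\cap K_1$ has radius $\min\{s^{1-1/\alpha},s^{1/2}\}$. By Theorem~\ref{T1},
\[
\PP(\eta(sG)<\infty)\asymp s^{-(d-1)(1/\alpha-1/2)^+}e^{-s\ip\lambda m}.
\]
So every power between those of~\cite{BM} and~\cite{PB} occurs.

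Now let $\Gamma=\R^d$, and let $G$ be any closed convex set with non-empty interior supported by $(\lambda,t_0)$. Suppose that $\ip\lambda y>0$ for all $y\neq0$ in the closed tangent cone $T$ of $G$ at $g:=t_0m$. The sets $s(G-g)$ increase to $T$ up to a null set, so $q_{s(G-g)}\to q_T$ a.e. By \eqref{main} and dominated convergence, $\PP(\eta(sG)<\infty)$ has the form~\eqref{PB} with $D=\ip\lambda g$ and
\[
A=\gamma_{t_0}(0)\int_Te^{-\ip\lambda y}q_T(y)\,dy .
\]
For convex sets, this proves the extension proposed in Remark~5 of~\cite{PB}.

\medskip
\emph{Proof of Theorem~\ref{T3}{\rm(d)}.} Let $d\ge4$, so that $a>1$, and let $g$ and $\lambda$ have positive components. Let $\zeta$ take the values $2^j$, $j\ge1$, with probabilities proportional to $2^{-ja}$. Define $F_\lambda$ as the equal mixture of the law of $\zeta g$ and the normal law with mean $g$ and covariance $\sigma^2{\rm Id}$. The integral $\int e^{-\ip\lambda y}F_\lambda(dy)$ is less than $1$ at $\sigma=0$ and tends to infinity with $\sigma$. Choose $\sigma$ so that it equals $1$, and put $F(dy):=e^{-\ip\lambda y}F_\lambda(dy)$.

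Then $\lambda$ is a root, $m$ is a positive multiple of $g$, $\EE_\lambda\|\xi^\perp\|^2<\infty$, and $\PP_\lambda(\ip\lambda\xi>z)=O(z^{-a})$. Neither Lemma~\ref{L6} nor \eqref{box} uses [\textbf{C}$_3$]. With Lemma~\ref{L1}(c), they show that for $B=sg+Q$
\[
\int_Bwq_B\,d\tU\ge\int_Bwq_B\gamma_t\,dh-o(s^{-a}),
\]
and the integral on the right is $O(s^{-a})$. For $s=2^j$, the paths with a single jump give
\[
(U_\lambda-\tU)(\{sg\})\ge F_\lambda(\{sg\})\int_0^{t/2}ue^{-u}\,du\ge cs^{-a}.
\]
Finally, $q_B(sg)=q_Q(0)>0$, by \eqref{cheb} and because $\ip\lambda\xi$ is unbounded from below. By \eqref{last}, along $s=2^j$ the ratio of $\PP(\eta(B)<\infty)$ to the integral in \eqref{main} has lower limit greater than~$1$. \qed

\end{document}
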